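# A pigeonhole proof that tropical coordinates separate barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kališnik constructed a countable family of tropical rational functions that separates persistence barcodes and is Lipschitz for the bottleneck and Wasserstein distances. She also showed that no finite family separates. We give a short, self-contained proof of these statements. Earlier proofs of separation recover a point configuration from its coordinates. We instead name two coordinates and show by pigeonhole that one of them separates. The same comparison gives an explicit inverse Lipschitz bound for Kubo's basic tropical polynomials in every dimension.

## 1. The theorem

A *bar* is a pair $(x,d)\in[0,\infty)^2$, with birth $x$ and length $d$. A *barcode* is a finite list of bars, up to reordering and up to inserting or deleting bars of length $0$.

In a partial matching between two barcodes, a matched pair $(x,d),(x',d')$ costs
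$$\max\bigl(|x-x'|,\ |(x+d)-(x'+d')|\bigr),$$
and an unmatched bar $(x,d)$ costs $d/2$. For $1\le q\le\infty$, let $W_q$ be the least $\ell^q$ norm of the list of costs, over all partial matchings. This is the Wasserstein distance for $q<\infty$ and the bottleneck distance for $q=\infty$.

A *max-plus polynomial* is a finite maximum of *monomials*, which are affine functions with nonnegative integer slopes. Its degree is the largest sum of the slopes of a monomial. A *tropical rational function* is a difference of two max-plus polynomials. These functions are closed under $+$, $-$, $\max$ and $\min$, because
$$\max(P-Q,\ P'-Q')=\max(P+Q',\ P'+Q)-(Q+Q').$$

Let $Z$ be a real $n\times2$ matrix. A *selection* is a set of entries of $Z$, distinguished by position. It has *type* $c=(k,l,p)$ if it takes only the first entry from $k$ rows, only the second from $l$ rows, both from $p$ rows, and nothing from the other rows. For $|c|:=k+l+p\le n$, put
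$$\sigma_c(Z)=\text{the largest sum of a selection of type }c.$$
These are the elementary 2-symmetric max-plus polynomials, together with $\sigma_{(0,0,0)}=0$.

For an integer $m\ge1$ and a barcode $B$ listed with $n\ge|c|$ bars, define
$$E_{m,c}(B)=\sigma_c(Z_m(B)),\qquad\text{where } Z_m(B)\text{ has rows }\bigl(\min(x_i,md_i),\ d_i\bigr).$$
This tropical rational function is the coordinate $E_{m,(1,0)^k(0,1)^l(1,1)^p}$ of [1].

It does not depend on the list chosen. Indeed, a bar of length $0$ gives a zero row. Appending a zero row to a nonnegative matrix with at least $|c|$ rows does not change $\sigma_c$, since a selection using the new row can use an unused old row instead.

Let $\mathscr G$ consist of the functions obtained from the $E_{m,c}$ and constants by finitely many applications of $+$, $-$, $\max$ and $\min$. Section 5 discusses a second description of $\mathscr G$ given in [1].

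**Theorem 1** (Kališnik [1, Theorems 6.1, 6.3, 6.7, 7.1 and 7.3]).

**(a) Separation.** If $B\ne B'$ are barcodes with at most $n$ bars, then $E_{m,c}(B)\neq E_{m,c}(B')$ for some $m$ and some $c$ with $|c|\le n$.

**(b) Stability.** Every $F\in\mathscr G$ is Lipschitz for every $W_q$, $1\le q\le\infty$, on the whole barcode space. Moreover, $(\mathscr G,\max,+)$ is a filtered semiring.

**(c) No finite family suffices.** Let $n\ge1$. No finite family of tropical rational functions of $(x_1,d_1,\dots,x_n,d_n)$, each depending only on the barcode, separates the barcodes with at most $n$ bars.

## 2. Previous proofs, and what is new

The main difficulty is to show that the numbers $\sigma_c(Z)$ determine the multiset of rows of $Z$.

- Kališnik quotes this from Carlsson and Kališnik [2, Proposition 5.8]. They recover the two sorted columns, and then recover the pairing between the columns by an induction with case distinctions.
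- Monod, Kališnik, Patiño-Galindo and Crawford [3] show that the types with $k=0$ suffice, by induction on the number of rows.
- Kubo [4] shows that the types with $p=0$ suffice.

The simplest previous proof I know is Kubo's of June 2026 [5], which treats any number of columns. It has three lemmas. The first is the duality identity
$$\max_{k,l}\bigl(\sigma_{(k,l,0)}(Z)-ks-lt\bigr)=\sum_i\max(0,\ Z_{i1}-s,\ Z_{i2}-t).$$
The second takes a one-sided directional derivative of this function to obtain the distribution function of the rows. The third recovers the multiplicities by inclusion–exclusion over small boxes.

**What is new.**

1. *A direct proof of separation* (Lemma 2). Like [5], it uses shifted entries and the number of rows in a quadrant. But it looks at a single quadrant and compares just two coordinates. It needs no transform, duality identity, derivative, inclusion–exclusion or induction. The only optimization fact used is that a largest subsum of a list consists of its nonnegative terms.
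2. *A shorter proof of (c).* The proof in [1] studies a polyhedral subdivision in $4n$ variables near the origin. We use two variables and a generic boundary point, where no cases arise.
3. *An explicit inverse bound* (Theorem 3). This is not needed for Theorem 1. It shows that the same comparison recovers, and strengthens, the separation theorem of [5].

For (b), I use the standard termwise estimate for a maximum of linear forms, as in [1, 5, 6]. One application replaces the four stability proofs in [1]. It gives the optimal bottleneck constant for $E_{m,c}$, which is half the constant obtained there.

No outside result is used in the proofs.

## 3. Proof of Theorem 1

**Lemma 2.** If two real $n\times2$ matrices $Z,Z'$ have different multisets of rows, then $\sigma_c(Z)\ne\sigma_c(Z')$ for some $c$ with $|c|\le n$.

*Proof.* Among the points that occur a different number of times as rows of $Z$ and of $Z'$, choose one with the largest coordinate sum. Subtracting it from all rows changes each $\sigma_c$ by the same amount for both matrices, so we may assume that it is the origin. Every other point of $[0,\infty)^2$ then occurs equally often in both. Hence the numbers $p$ and $p'$ of nonnegative rows of $Z$ and $Z'$ differ. Say $p>p'$.

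In each matrix, select all the nonnegative entries. Call the resulting types $c=(k,l,p)$ and $c'=(k',l',p')$. Each of these two selections has the largest sum of any selection from its matrix, and a selection containing a negative entry has a strictly smaller sum.

A selection of type $c$ from $Z'$ contains $p>p'$ whole rows, so it contains a negative entry. Therefore
$$\sigma_c(Z)\ge\sigma_{c'}(Z)\qquad\text{but}\qquad\sigma_c(Z')<\sigma_{c'}(Z').$$
So $\sigma_c$ or $\sigma_{c'}$ separates $Z$ from $Z'$. ∎

**Proof of (a).** List both barcodes with $n$ bars, writing every bar of length $0$ as $(0,0)$. Choose $m$ so large that $x\le md$ for all these bars. The rows of $Z_m(B)$ and $Z_m(B')$ are then the bars themselves, and Lemma 2 applies. ∎

**Proof of (b).** Take a matching that attains $\delta=W_\infty(B,B')$. Pair each unmatched bar $(x,d)$ with a new bar $(x+d/2,0)$ in the other barcode, which has the same cost. Add pairs of bars $(0,0)$ until there are at least $|c|$ pairs. We now have lists of equal length with
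$$|x_i-x_i'|\le\delta,\qquad|d_i-d_i'|\le2\delta. \tag{1}$$

Corresponding entries of $Z_m(B)$ and $Z_m(B')$ thus differ by at most $\max(\delta,2m\delta)=2m\delta$ in the first column and by at most $2\delta$ in the second. A selection of type $c$ has $k+p$ entries in the first column and $l+p$ in the second. Taking maxima over selections gives
$$|E_{m,c}(B)-E_{m,c}(B')|\le 2\bigl(m(k+p)+l+p\bigr)\,W_\infty(B,B'). \tag{2}$$
Sums, differences, maxima and minima of Lipschitz functions are Lipschitz, and $W_\infty\le W_q$. This proves stability for all $F\in\mathscr G$ and all $q$.

For the filtration, let $\mathscr G_j$ consist of the members of $\mathscr G$ that are $j$-Lipschitz for $W_\infty$. These sets increase with $j$, exhaust $\mathscr G$, are closed under $\max$, and satisfy $\mathscr G_i+\mathscr G_j\subseteq\mathscr G_{i+j}$. ∎

Equality holds in (2) when $B$ consists of $|c|$ copies of $(m,1)$ and $B'$ is empty.

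**Proof of (c).** Given the finite family, set all bars but one equal to $(0,0)$. This gives a vector-valued function $g(x,d)$ whose components are differences of maxima of finitely many affine functions.

There are finitely many lines along which two distinct such affine functions agree. Choose $x_0>0$ so that $(x_0,0)$ lies on none of these lines, except possibly the axis $d=0$. No line passes through the interior of a small closed upper half-disc centred at $(x_0,0)$. So $g$ is affine on that half-disc, say $g(x,d)=xu+dv+w$ for vectors $u,v,w$.

Every $(x,0)$ represents the empty barcode, so $u=0$. Thus $g$ does not distinguish two bars in the half-disc with the same positive length and different births. ∎

This completes the proof of Theorem 1.

## 4. The same comparison gives an inverse bound

Let $M$ be a real $n\times r$ matrix. In this section, selections take at most one entry from each row. For $c\in\mathbb Z_{\ge0}^r$ with $|c|=\sum_\alpha c_\alpha\le n$, the *basic polynomial* $b_c(M)$ of [4, 5] is the largest sum of a selection with $c_\alpha$ entries in column $\alpha$. For $r=2$ we have $b_{(k,l)}=\sigma_{(k,l,0)}$.

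Kubo [5] proves that the $b_c$ give a bi-Lipschitz embedding of the space of row multisets. For $r\ge2$, his lower Lipschitz constant rests on a compactness argument and is not exhibited.

**Theorem 3.** Let $\varepsilon\ge0$, and suppose that $|b_c(M)-b_c(M')|\le\varepsilon$ for all $c$. Then the rows of $M$ and $M'$ can be matched so that corresponding entries differ by at most $(4n-2)\varepsilon$.

*Proof.* Let $U_\alpha$ be the union of the $2n$ closed intervals of radius $\varepsilon$ centred at the entries in column $\alpha$ of $M$ and $M'$.

*Claim.* If $v\in\mathbb R^r$ satisfies $v_\alpha\notin U_\alpha$ for all $\alpha$, then $M$ and $M'$ have equally many rows that are coordinatewise at most $v$.

Translate $v$ to the origin, as in Lemma 2. All entries now have absolute value greater than $\varepsilon$. A selection of largest sum from $M$ takes a largest entry from each row that has a positive entry. Let $c$ be the column counts of one such selection, and define $c'$ likewise for $M'$. The claim says that $|c|=|c'|$.

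Suppose instead, by symmetry, that $|c|>|c'|$. A selection from $M$ with counts $c'$ misses a row whose largest entry exceeds $\varepsilon$. A selection from $M'$ with counts $c$ uses a row whose entries are all below $-\varepsilon$. Comparing row by row with the selections of largest sum gives
$$b_c(M)-b_{c'}(M)>\varepsilon,\qquad b_c(M')-b_{c'}(M')<-\varepsilon.$$
By hypothesis the two left sides differ by at most $2\varepsilon$. This contradiction proves the claim.

Now let $K=\prod_\alpha K_\alpha$, where each $K_\alpha$ is a connected component of $U_\alpha$. Choose $s_\alpha,t_\alpha\notin U_\alpha$ with $(s_\alpha,t_\alpha]\cap U_\alpha=K_\alpha$. Apply the claim at the corners of $\prod_\alpha(s_\alpha,t_\alpha]$. By inclusion–exclusion, $K$ contains equally many rows of $M$ and $M'$.

Every row lies in exactly one such $K$, so we can match the rows within each $K$. Each $K_\alpha$ has length at most $4n\varepsilon$, and the entries of column $\alpha$ in it are at least $\varepsilon$ from its ends. They therefore differ by at most $(4n-2)\varepsilon$. ∎

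The case $\varepsilon=0$ is the separation theorem of [5]. In the Euclidean norms used there, Theorem 3 shows that the lower Lipschitz constant can be taken to be
$$\frac1{(4n-2)\sqrt{nr}}.$$

## 5. A note on the definition of $\mathscr G$

I defined $\mathscr G$ by its generators. This is how Theorem 6.7 of [1] describes it, and it is the description used in the stability proofs there.

The arXiv text of [1] first introduces $\mathscr G$ as a union of inverse limits. There a function must be a difference of max-plus polynomials whose degrees are bounded independently of the number of bars. (I read the printed $p\oplus q^{-1}$ as $p-q$, as in the display preceding it.) That degree condition has to be dropped, for the following reason.

**Proposition 4.** Let $F$ be a function on barcodes and let $D\ge1$. Suppose that for every $N$, on lists of $N$ bars, $F$ is a difference of max-plus polynomials of degree at most $D$. Then $F$ depends only on the lengths of the bars, and $F$ is $4D$-Lipschitz for every $W_q$.

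*Proof.* Fix $n$ and write $F=P-Q$ on lists of $n+D$ bars. Take the maximum of the identity $P=F+Q$ over all permutations of the bars. This lets us assume that the sets of monomials of $P$ and $Q$ are invariant under these permutations.

Given bars $(x_i,d_i)$ for $i\le n$, append $D$ bars $(T,0)$ with $T>\max_i(x_i+Dd_i)$. A monomial involving some $x_i$ with $i\le n$ involves at most $D-1$ other bars, so it misses an appended bar. Exchanging that bar with bar $i$ raises the value of the monomial by at least $T-x_i-Dd_i>0$.

So $P$ and $Q$ are both attained by monomials free of $x_1,\dots,x_n$. For two barcodes with the same lengths, a common large $T$ shows that $F$ takes the same value on both.

For the Lipschitz bound, use the lists in (1) and set all births to $0$. A max-plus polynomial of degree at most $D$ differs by at most $2D\delta$ between the two lists. Hence $F$ differs by at most $4D\delta$. ∎

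With the degree condition, the class would therefore neither separate barcodes nor contain the stated generator $\max_i\min(x_i,d_i)$. The separation theorem must be read with $\mathscr G$ defined by its generators, as in Theorem 1. Stability holds under both readings.
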